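\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,esint,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\MR}{\mathcal{M}_{\mathrm{Ric}}(m,d)}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\dom}{dom}
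\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Singular potentials under collapse]{Dirac operators with singular potentials under collapse of arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how singular a symmetric potential may be if the spectrum of the perturbed Dirac operator is to converge under collapse. On spin manifolds of dimension $m$ with a lower Ricci bound and bounded diameter, it suffices that the mean of the norm of the potential on every ball of radius $r$ is at most $\theta(r)/r$, where $\int_0^1\theta(r)^2\,dr/r<\infty$. Under collapse with bounded sectional curvature, a bound in weak $L^m$ suffices. Both conditions are optimal for every sequence of manifolds. The limit operator contains the weak limit of the potentials, which can be a singular measure. We also give a necessary and sufficient condition for potentials dominated by given weights that do not concentrate at points.
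\end{abstract}
\maketitle

\section{Introduction}

Cheeger, Fukaya and Gromov \cite{CFG} gave a detailed picture of manifolds that collapse with bounded sectional curvature and diameter. It is natural to ask which part of the spectrum of a geometric operator survives such a collapse. Fukaya \cite{Fukaya} answered this for the Laplacian on functions. For the Dirac operator on circle bundles, Ammann and B\"ar \cite{AB} and Ammann \cite{Ammann} showed that the spin structure decides whether any eigenvalue stays bounded. Lott \cite{Lott} treated all codimensions, with convergence of the absolute values of the eigenvalues if the limit is singular.

Roos \cite{Roos} added a symmetric potential $Z_a$ to the Dirac operator $D_a$ of $M_a$. She assumes bounded curvature, collapse of codimension one and a uniform $W^{1,\infty}$-bound on $Z_a$. She proves that, along a subsequence, the bounded eigenvalues of $D_a+Z_a$ converge to the spectrum of $\cD+\cZ$. Here $\cD$ is an explicit operator on the limit orbifold, and $\cZ$ is the limit of the fiber averages of $Z_a$. In \cite{RoosSmooth} she determined $\cD$ for smooth limits of any codimension. We know of no result for potentials that become unbounded along the sequence.

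In this paper we find the optimal size conditions on the potentials. We allow any codimension and any limit space, and we assume only a lower Ricci bound and a diameter bound. The potentials need no regularity. For a gauge function $\theta$, we show that the bound
\begin{equation}\label{eq:dini}
r\fint_{B_r(x)}|Z_a|\le\theta(r)\qquad\text{for all }x\in M_a,\ r\le1
\end{equation}
guarantees convergence of the spectrum \emph{if and only if} $\int_0^1\theta(r)^2\,dr/r<\infty$. Suppose in addition that $|\sec|\le1$ and that the sequence collapses. Then the bound
\begin{equation}\label{eq:weak}
\vol(\{|Z_a|>t\})\le\omega(t)\vol(M_a)\qquad\text{for all }t>0
\end{equation}
guarantees convergence \emph{if and only if} $\omega(t)=O(t^{-m})$, where $m=\dim M_a$. In particular, $W^{1,\infty}$ can be replaced by $L^m$ in the theorem of Roos. This endpoint is an effect of the collapse, since it fails for every noncollapsing sequence. Both equivalences hold for each individual sequence of manifolds, see Theorem~\ref{thm:sharp}. Beyond size conditions, Theorem~\ref{thm:exact} characterizes the nonconcentrating weights $V_a$ for which all potentials with $|Z_a|=O(V_a)$ are admissible.

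An estimate of the Green kernel of $D_a$ by its absolute value would require $\int_0^1\theta\,dr/r<\infty$, so the square reflects a cancellation. For the Euclidean Riesz transform this cancellation was found by Eiderman, Nazarov and Volberg \cite[Theorem 4.6]{ENV}, using nonhomogeneous Calder\'on--Zygmund theory. A lower Ricci bound does not provide the kernel regularity that this theory needs. Our main tool is instead an estimate valid on every closed spin manifold: the operator $V^{1/2}(D-i\tau)^{-1}V^{1/2}$ is bounded by a dimensional constant if the solution of a scalar \emph{cubic heat equation} with initial value $V$ lives longer than $\tau^{-2}$. The proof is a monotonicity argument in the spirit of the heat flow Bellman functions of Petermichl and Volberg \cite{PV}.

Section 2 collects the geometric estimates. In Section 3 we prove the resolvent bound and introduce subcritical weights. Section 4 constructs the limit operator and the limit potential. The convergence theorems and their converses are in Section 5. In the last section we return to codimension one and compare our results with \cite{Roos}.

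\section{Collapse of arbitrary codimension}

All manifolds are closed, connected, Riemannian and spin, of a fixed dimension $m\ge2$. We write $\mm$ for the volume measure normalized to total mass one. All $L^p$-norms refer to $\mm$, and $\|\cdot\|$ is the $L^2$-norm or the operator norm. Clifford multiplication $\gamma$ is skew-symmetric, and $D^2=\nabla^*\nabla+\frac14\scal$. We take $\Delta\ge0$, put $P_t=e^{-t\Delta}$, and let $\Pi_\mu$ be the spectral projection of $D$ for $[-\mu,\mu]$.

A \emph{weight} is a bounded measurable function $V\ge0$. A \emph{potential} is a bounded measurable field $Z$ of symmetric endomorphisms of $\Sigma M$, with pointwise operator norm $|Z|$. Boundedness only serves to define $D+Z$ on each single manifold; no uniform bound is assumed. We put
\[
\Theta_q(V,r)=\sup_{x\in M}\ r\Big(\fint_{B_r(x)}V^q\Big)^{1/q}.
\]

Let $\MR$ be the class of manifolds with $\mathrm{Ric}\ge-(m-1)$ and diameter at most $d$. The constants in this section depend only on $m$ and $d$.

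\begin{lem}\label{lem:heat}
Let $M\in\MR$. For every weight $V$, $q\ge1$ and $0<t\le1$,
\[
\|P_t(V^q)\|_\infty^{1/q}\le Ct^{-1/2}\,\Theta_q(V,\sqrt t).
\]
Moreover, $\|\psi\|_\infty\le Ce^{\mu^2}\|\psi\|$ for $\psi\in\ran\Pi_\mu$, and $\operatorname{rank}\Pi_\mu\le Ce^{2\mu^2}$.
\end{lem}

\begin{proof}
The Harnack inequality of Li and Yau \cite{LY} states that the heat kernel satisfies $p_t(x,y)\le Cp_{2t}(x,y')$ if $d(y,y')\le2\sqrt t$. Cover $M$ by balls $B_j$ of radius $\sqrt t$ such that the balls $\frac12B_j$ are disjoint. By the Bishop--Gromov inequality,
\[
P_t(V^q)(x)\le C\sum_j\Big(\fint_{B_j}V^q\Big)\int_{\frac12B_j}p_{2t}(x,\cdot)\le C\sup_j\fint_{B_j}V^q .
\]
This is the first claim. It implies $\|P_1V\|_\infty\le C\|V\|_{L^1}$. Semigroup domination \cite{HSU} gives $|e^{-D^2}\varphi|\le CP_1|\varphi|$, and the bound on $\psi$ follows. It bounds the kernel of $\Pi_\mu$ on the diagonal by $Ce^{2\mu^2}$. Integrating the trace bounds the rank.
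\end{proof}

Under a two-sided curvature bound, collapse improves the Bishop--Gromov inequality. We use the lifting technique of \cite[Section 4]{CGT}.

\begin{lem}\label{lem:volume}
Suppose that $|\sec|\le1$, that the diameter is at most $d$, and that $\inj(x)\le\rho\le1$. Then $\mm(B_r(x))\ge c\,r^m/\rho$ for all $r\le\rho$.
\end{lem}

\begin{proof}
Put $r_0=1/100$. By Bishop--Gromov we may assume $r=\rho\le r_0/100$. Let $\tilde B_s\subset T_xM$ be the closed ball of radius $s\le1$, with the metric $\exp_x^*g$. Put $\Gamma_s=\tilde B_s\cap\exp_x^{-1}(x)$ and $n(s)=\#\Gamma_s$. Lifting minimal geodesics shows that a point of $B_s(x)$ has at least $n(s)$ preimages in $\tilde B_{2s}$ and at most $n(2s)$ in $\tilde B_s$. Hence, for $s\le1/2$,
\[
c\,s^m/n(2s)\le\vol B_s(x)\le C\,s^m/n(s).
\]

Each $v\in\Gamma_{1/10}$ determines an isometric embedding $\iota_v$ of $\tilde B_{1/10}$ into $\tilde B_1$ with $\iota_v(0)=v$ and $\exp_x\circ\,\iota_v=\exp_x$. It has no fixed point if $v\neq0$. Since $\inj(x)\le\rho$, there is a nonzero $v\in\Gamma_{2\rho}$. The points $v_k=\iota_v^k(0)$ move in steps of length at most $2\rho$. They must leave $\tilde B_{r_0}$, since otherwise they would form a finite invariant set whose circumcenter is fixed.

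So at least $c/\rho$ of the $v_k$ lie in $\tilde B_{r_0}$ and have mutual distances greater than $4\rho$. The corresponding sets $\iota_{v_k}(\Gamma_{2\rho})$ are disjoint subsets of $\Gamma_{2r_0}$. Thus $n(2r_0)\ge c\,n(2\rho)/\rho$, and
\[
\vol M\le C\vol B_{2r_0}(x)\le\frac{C\rho}{n(2\rho)}\le C\rho^{1-m}\vol B_\rho(x).\qedhere
\]
\end{proof}

\section{Subcritical weights}

For a weight $V$ we write $A=V^{1/2}$ and
\[
K_V(z)=A(D-z)^{-1}A,\qquad b_V(\tau)=\sup_{\tau'\ge\tau}\|K_V(i\tau')\|.
\]
If $|F|\le F_0$ on $\sigma(D)$, then factoring $F_0^{1/2}$ out of $F$ on both sides gives
\begin{equation}\label{eq:factor}
\|AF(D)A\|\le\|AF_0(D)A\|.
\end{equation}
Taking the imaginary part of $K_V(i\tau)$ gives
\begin{equation}\label{eq:imag}
\tau\|A(D\pm i\tau)^{-1}\|^2=\tau\|A(D^2+\tau^2)^{-1}A\|\le\|K_V(i\tau)\|.
\end{equation}

Let $T(V)\in(0,\infty]$ be the maximal existence time of the bounded mild solution of
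\begin{equation}\label{eq:cubic}
\partial_tw+\Delta w+\tfrac12\scal\,w=w^3,\qquad w_0=V.
\end{equation}
The solution is smooth for $t>0$ and continuous in $L^2$ at $t=0$. The time $T(V)$ is lower semicontinuous with respect to the supremum norm. The next estimate needs no curvature assumption.

\begin{prop}\label{prop:key}
If $\tau^{-2}<T(V)$, then $b_V(\tau)\le\sqrt m+5$.
\end{prop}

\begin{proof}
The hypothesis persists when $\tau$ increases, so it suffices to bound $K_V(i\tau)$. Put $T=\tau^{-2}$. For small $\delta>0$, the solution $w$ with initial value $V+\delta$ exists on $[0,T]$ and has a positive lower bound there. For a spinor $u$ with $\|u\|=1$ put
\[
\varphi_t=e^{-tD^2}Au,\qquad f_t=\frac{\varphi_t}{w_t},\qquad\Phi(t)=\int\frac{|\varphi_t|^2}{w_t}=\int w_t|f_t|^2 .
\]
Then $\Phi$ is continuous on $[0,T]$ and $\Phi(0)\le1$. Integration by parts gives
\[
\re\int\langle\nabla^*\nabla(wf),f\rangle=\int w|\nabla f|^2+\tfrac12(\Delta w)|f|^2 .
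\]
Therefore, for $t>0$,
\begin{equation}\label{eq:mono}
-\Phi'=2\re\int\langle D^2\varphi,f\rangle+\int(\partial_tw)|f|^2=\int2w|\nabla f|^2+w^3|f|^2 .
\end{equation}

The number $\int\langle D\varphi,\varphi\rangle$ is real, whereas $\langle\gamma(dw)f,f\rangle$ is purely imaginary. So the derivative of $w$ drops out, and
\[
\Big|\int\langle D\varphi,\varphi\rangle\Big|=\Big|\int w^2\re\langle Df,f\rangle\Big|\le\sqrt m\int w^2|\nabla f||f|\le-\frac{\sqrt m}{2\sqrt2}\,\Phi'.
\]
Put $F(x)=2\int_0^Txe^{-2tx^2}dt=(1-e^{-2Tx^2})/x$. The operator $AF(D)A$ is self-adjoint, so integration over $[0,T]$ yields
\begin{equation}\label{eq:odd}
\|AF(D)A\|\le\sqrt{m/2}.
\end{equation}

By \eqref{eq:mono} and the Cauchy--Schwarz inequality, $\|\varphi_t\|^2\le(-\Phi'\Phi)^{1/2}$. Hence $\int_0^T\|\varphi_t\|^2dt\le\sqrt{T/2}$. Since $\int_0^Te^{-2tx^2}dt\ge\frac13(x^2+\tau^2)^{-1}$, we obtain
\begin{equation}\label{eq:even}
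\tau\|A(D^2+\tau^2)^{-1}A\|\le3/\sqrt2 .
\end{equation}
Finally, with $y=x/\tau$,
\[
\frac1{x-i\tau}-F(x)=\frac{\tau}{x^2+\tau^2}\Big(i-\frac{1-(1+y^2)e^{-2y^2}}{y}\Big).
\]
The bracket has modulus at most $2$, because $0\le1-(1+y^2)e^{-2y^2}\le\min(1,2y^2)$. Now \eqref{eq:factor}, \eqref{eq:odd} and \eqref{eq:even} give $\|K_V(i\tau)\|\le(\sqrt m+6)/\sqrt2$.
\end{proof}

\begin{defi}
A sequence of weights $V_a$ on manifolds $M_a$ is \emph{subcritical} if $\liminf_aT(\Lambda V_a)>0$ for every $\Lambda>0$. A sequence of potentials $Z_a$ is subcritical if $(|Z_a|)$ is.
\end{defi}

We have $b_{\Lambda V}=\Lambda b_V$. So Proposition~\ref{prop:key} shows that a subcritical sequence satisfies
\begin{equation}\label{eq:bsmall}
\lim_{\tau\to\infty}\ \limsup_{a\to\infty}\ b_{V_a}(\tau)=0.
\end{equation}

We verify subcriticality with the supersolutions of Weissler \cite{Weissler} and Robinson and Sier\.z\k{e}ga \cite{RS}.

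\begin{prop}\label{prop:suff}
Let $M_a\in\MR$. A sequence of weights $V_a$ is subcritical if one of the following conditions holds.
\begin{enumerate}
\item $\lim_{\rho\to0}\limsup_a\int_0^\rho\Theta_1(V_a,r)^2\,\frac{dr}r=0$.
\item $\lim_{\rho\to0}\limsup_a\sup_{r\le\rho}\Theta_q(V_a,r)=0$ for some $q\in(1,3]$.
\end{enumerate}
\end{prop}

\begin{proof}
Both conditions are unchanged if $V_a$ is multiplied by a constant, so we only need to bound $T(V_a)$ from below. In the first case put $q=1$. We drop the index $a$.

For $t\le1$, the positive semigroup $e^{-t(\Delta+\scal/2)}$ is dominated by $c_0P_t$ with $c_0=c_0(m)$. Put
\[
\bar w_t=2c_0\,(P_tV^q)^{1/q},\qquad\eta(t)=\|P_tV^q\|_\infty^{1/q}.
\]
Jensen's inequality gives $c_0P_tV\le\frac12\bar w_t$. Moreover $\bar w_s^3\le8c_0^3\,\eta(s)^{3-q}P_sV^q$, so
\[
c_0\int_0^tP_{t-s}(\bar w_s^3)\,ds\le\Big(4c_0^3\,\eta(t)^{q-1}\int_0^t\eta(s)^{3-q}ds\Big)\bar w_t .
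\]
Let $t\le\rho^2$. By Lemma~\ref{lem:heat}, the bracket is at most $C\int_0^\rho\Theta_1(V,r)^2dr/r$ if $q=1$, and at most $C_q\sup_{r\le\rho}\Theta_q(V,r)^2$ if $q>1$. Choose $\rho$ such that this is at most $\frac12$ for all large $a$. Then the Picard iterates for \eqref{eq:cubic}, starting from $0$, increase and stay below the bounded function $\bar w$ on $[0,\rho^2]$. Hence $T(V_a)\ge\rho^2$.
\end{proof}

\section{Induced operators on the limit space}

Let $\cH$ be a separable Hilbert space, possibly zero, and let $Q_a:\cH\to L^2(\Sigma M_a)$ be isometric embeddings.

\begin{defi}
Let $H$ be a self-adjoint operator on $\cH$ with compact resolvent. Self-adjoint operators $H_a$ on $L^2(\Sigma M_a)$ \emph{converge} to $H$, written $H_a\to H$, if for some nonreal $z$
\[
\|(H_a-z)^{-1}-Q_a(H-z)^{-1}Q_a^*\|\to0 .
\]
\end{defi}

By the Stone--Weierstrass theorem, $\|F(H_a)-Q_aF(H)Q_a^*\|\to0$ then holds for all $F\in C_0(\bbR)$. It therefore also holds for the indicator function of a bounded interval whose endpoints are not in $\sigma(H)$. So the eigenvalues converge with signs and multiplicities, the eigenspaces converge, and all remaining eigenvalues of $H_a$ diverge.

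We first need a limit of the unperturbed operators. This step is auxiliary. It is a compactness argument of the kind used in \cite{KS,Lott}, and we claim no novelty for it.

\begin{prop}\label{prop:free}
Let $M_a\in\MR$ converge to $(X,\mm)$ in the measured Gromov--Hausdorff sense. Along a subsequence, $D_a\to\cD$ for an operator $\cD$ on $\cH=L^2(X,\mm;E)$. Here $E$ is a measurable field of Hermitian spaces of dimension at most $2^{[m/2]}$. The operator $\cD$ is of first order, in the sense that $\|[\cD,f]\|\le\mathrm{Lip}(f)$ for Lipschitz functions $f$.
\end{prop}

\begin{proof}
Let $\psi_{a,j}$ be an orthonormal eigenbasis of $D_a$, with eigenvalues $\lambda_{a,j}$ ordered by absolute value. We may assume that $\lambda_{a,j}\to\lambda_j\in[-\infty,\infty]$ for each $j$. Let $J$ be the set of indices with finite limit. Let $\cH$ have an orthonormal basis $(\psi_j)_{j\in J}$, and put $\cD\psi_j=\lambda_j\psi_j$ and $Q_a\psi_j=\psi_{a,j}$. By Lemma~\ref{lem:heat}, $|\lambda_{a,j}|\to\infty$ as $j\to\infty$, uniformly in $a$. Hence $D_a\to\cD$.

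It remains to realize $\cH$ on $X$. Embed all the spaces in one compact metric space. For $j,k\in J$, the functions $\langle\psi_{a,j},\psi_{a,k}\rangle$ are bounded in $L^\infty$ and $W^{1,2}$, by Lemma~\ref{lem:heat} and the Schr\"odinger--Lichnerowicz formula. By the Rellich theorem for converging spaces \cite{Honda}, such a sequence subconverges strongly in $L^2$; call the limit $h_{jk}$. Strong convergence of bounded functions is preserved by products. So the matrix $(h_{jk}(x))$ is almost everywhere positive semidefinite of rank at most $2^{[m/2]}$. It is thus the Gram matrix of vectors $\psi_j(x)$ spanning a Hermitian space $E_x$. The sections $\psi_j$ are orthonormal in $L^2(X,\mm;E)$.

Let $f$ be Lipschitz. Then $\|D_a(f\psi_{a,j})\|$ is bounded, so the expansions of $f\psi_{a,j}$ in eigenspinors have uniformly small tails. Parseval's identity therefore passes to the limit. It follows that $f\psi_j\in\dom\cD\subset\cH$ and $\|f\psi_{a,j}-Q_a(f\psi_j)\|\to0$. The sections $f\psi_j$ span a dense subspace, so $\cH=L^2(X,\mm;E)$. Finally, the matrix coefficients of $[\cD,f]$ are the limits of those of $[D_a,f]=\gamma(df)$.
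\end{proof}

Now let $D_a\to\cD$ be any convergent sequence. Let $\cE$ be the span of the eigenvectors of $\cD$, and let $\cP_\mu$ be its spectral projection for $[-\mu,\mu]$. We call $\mu$ \emph{regular} if $\pm\mu\notin\sigma(\cD)$. We say that $\varphi_a$ \emph{approximates} $\varphi\in\dom\cD$ if $\|\varphi_a-Q_a\varphi\|\to0$ and $\|D_a\varphi_a\|$ is bounded. An example is
\begin{equation}\label{eq:approx}
\varphi_a=(D_a+i)^{-1}Q_a(\cD+i)\varphi .
\end{equation}

\begin{lem}\label{lem:weak}
Let $|Z_a|\le V_a$. Suppose that for every $\eps>0$ there is a constant $C_\eps$ such that, for all large $a$ and all $\varphi$,
\begin{equation}\label{eq:IB}
\|V_a^{1/2}\varphi\|\le\eps\|D_a\varphi\|+C_\eps\|\varphi\| .
\end{equation}
Then, along a subsequence, there is a Hermitian form $\cZ$ on $\dom\cD$ with
\[
\cZ(\varphi,\psi)=\lim_a\langle Z_a\varphi_a,\psi_a\rangle
\]
whenever $\varphi_a,\psi_a$ approximate $\varphi,\psi$. Let $\cZ_\mu$ be the finite rank operator of the form $\cZ(\cP_\mu\cdot,\cP_\mu\cdot)$. For regular $\mu$,
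\begin{equation}\label{eq:finite}
\|\Pi_\mu Z_a\Pi_\mu-Q_a\cZ_\mu Q_a^*\|\to0 .
\end{equation}
\end{lem}

\begin{proof}
With the choice \eqref{eq:approx}, the forms $\langle Z_a\varphi_a,\psi_a\rangle$ are uniformly bounded in the graph norm of $\cD$. So a subsequence converges pointwise. If $\varphi_a$ approximates $0$, then $\|V_a^{1/2}\varphi_a\|\to0$ by \eqref{eq:IB}. Hence the limit does not depend on the approximations.

For regular $\mu$ we have $\|\Pi_\mu-Q_a\cP_\mu Q_a^*\|\to0$. So $\Pi_\mu Q_a$ maps an orthonormal basis of $\ran\cP_\mu$ to an asymptotically orthonormal basis of $\ran\Pi_\mu$, which consists of approximations. This gives \eqref{eq:finite}.
\end{proof}

We call $\cZ$ the \emph{weak limit} of $(Z_a)$. By \eqref{eq:imag} and \eqref{eq:bsmall}, subcritical sequences satisfy \eqref{eq:IB}. We say that $\cZ$ \emph{is an operator on $\cE$} if there is a linear map $\cZ:\cE\to\cH$ with $\cZ(\varphi,\psi)=\langle\cZ\varphi,\psi\rangle$ for $\varphi,\psi\in\cE$.

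\begin{rem}
In the situation of Proposition~\ref{prop:free}, $f\psi_{a,j}$ approximates $f\psi_j$. Hence $|\cZ(f\psi_j,\psi_k)|\le C_{jk}\|f\|_\infty$, and $\cZ$ is given by a matrix of measures $\zeta_{jk}$ on $X$. Suppose that $Z_a$ is bounded in $L^p$ with $p>1$, and let $v$ be a weak limit of $|Z_a|$. Then $|\sum c_j\bar c_k\zeta_{jk}|\le v\,|\sum c_j\psi_j|^2\,\mm$ for all finite sequences $c$. So $\cZ$ is an $L^p$-section of $\End E$.
\end{rem}

\section{Dirac operators with singular potential}

We first prove convergence for subcritical potentials. Then we show that the resulting size conditions are optimal. Finally we treat arbitrary weights. Throughout we factor a potential with $|Z|\le V$ as $Z=AUA$, where $A=V^{1/2}$ and $|U|\le1$.

We use the following consequence of the Cayley transform. A bounded injective operator $\cR$ with
\begin{equation}\label{eq:cayley}
\cR-\cR^*=2i\tau\,\cR\cR^*=2i\tau\,\cR^*\cR
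\end{equation}
is the resolvent at $i\tau$ of a self-adjoint operator.

\subsection{The case of subcritical potentials}

The following theorem has no curvature hypothesis.

\begin{thm}\label{thm:main}
Let $D_a\to\cD$, and let $(Z_a)$ be a subcritical sequence of potentials. Pass to a subsequence with weak limit $\cZ$.
\begin{enumerate}
\item As $\mu\to\infty$, the operators $\cD+\cZ_\mu$ converge in the norm resolvent sense to a self-adjoint operator $\cD\dotplus\cZ$ with compact resolvent, and
\[
D_a+Z_a\to\cD\dotplus\cZ .
\]
If $\cZ$ is an operator on $\cE$, then $\cD\dotplus\cZ$ extends the sum $\cD+\cZ$ defined on $\cE$.
\item The eigenvalues $\lambda_j(a)$ of $D_a$ and $\lambda_j'(a)$ of $D_a+Z_a$ can be numbered so that the following holds. For every $\eps>0$ there is a $\tau>0$ such that, for all large $a$ and all $j$,
\[
\big|\arsinh(\lambda_j'(a)/\tau)-\arsinh(\lambda_j(a)/\tau)\big|\le\eps .
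\]
In particular, the potential changes divergent eigenvalues only by a factor $1+o(1)$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $V=|Z_a|$ and $b=b_V$. By \eqref{eq:bsmall} we can choose $\tau$ with $b(\tau)\le\frac18$ for all large $a$. Let $G=(D_a-i\tau)^{-1}$ and $\mu\ge\tau$. For real $x$,
\[
\Big|\frac{\one_{\{|x|>\mu\}}}{x-i\tau}-\frac1{x-i\mu}\Big|\le\frac{2\mu}{x^2+\mu^2},\qquad
\frac{\one_{\{|x|>\mu\}}}{x^2+\tau^2}\le\frac2{x^2+\mu^2}.
\]
With \eqref{eq:factor} and \eqref{eq:imag} this gives
\begin{gather*}
\|AG(1-\Pi_\mu)A\|\le3b(\mu),\\
\|AG(1-\Pi_\mu)\|^2\le2b(\mu)/\tau,\qquad\|AG\|^2\le b(\tau)/\tau .
\end{gather*}
The last two bounds also hold with $G^*$ in place of $G$. Both $S=A$ and $S=A\Pi_\mu$ therefore satisfy $\|SGS^*\|\le\frac12$. So we can use Kato's resolvent formula \cite{Kato66},
\[
(D_a+S^*US-i\tau)^{-1}=G-GS^*U(1+SGS^*U)^{-1}SG .
\]
Put $R_a=(D_a+Z_a-i\tau)^{-1}$ and $R_{a,\mu}=(D_a+\Pi_\mu Z_a\Pi_\mu-i\tau)^{-1}$. Comparing the two formulas factor by factor, we obtain
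\begin{equation}\label{eq:galerkin}
\tau\|R_a-R_{a,\mu}\|\le3\,b(\mu)^{1/2},\qquad\tau\|R_{a,\mu}-G\|\le2\,b(\tau).
\end{equation}

For regular $\mu$, \eqref{eq:finite} and a Neumann series at a point far from the real axis show that $D_a+\Pi_\mu Z_a\Pi_\mu\to\cD+\cZ_\mu$. By \eqref{eq:galerkin} and \eqref{eq:bsmall}, the resolvents $(\cD+\cZ_\mu-i\tau)^{-1}$ are therefore Cauchy as $\mu\to\infty$. Their limit $\cR(\tau)$ is compact and satisfies \eqref{eq:cayley}. Moreover,
\[
\|R_a-Q_a\cR(\tau)Q_a^*\|\to0 .
\]

This holds for all large $\tau$. By the resolvent identity, the kernel of $\cR(\tau)$ does not depend on $\tau$. The second bound in \eqref{eq:galerkin} gives $\tau\|\cR(\tau)-(\cD-i\tau)^{-1}\|\to0$, so $-i\tau\cR(\tau)\to1$ strongly as $\tau\to\infty$. Hence the kernel is trivial, and $\cR(\tau)$ is the resolvent of a self-adjoint operator $\cD\dotplus\cZ$. If $\cZ$ is an operator on $\cE$, then $(\cD+\cZ_\mu)\psi\to(\cD+\cZ)\psi$ for $\psi\in\cE$. This gives the last claim in (1).

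For (2), the eigenvalues of $D_a+sZ_a$, $s\in[0,1]$, form analytic branches $\lambda(s)$ with unit eigenspinors $\psi(s)$ \cite[Chapter VII]{Kato}. They satisfy $|\dot\lambda|=|\langle Z_a\psi,\psi\rangle|\le\|A\psi\|^2$. Put $\mu=(\lambda^2+\tau^2)^{1/2}$. The eigenvalue equation gives
\[
(1+sK_V(i\mu)U)A\psi=(\lambda-i\mu)A(D_a-i\mu)^{-1}\psi .
\]
Hence $\|A\psi\|^2\le(\frac87)^2\cdot2\mu^2\cdot b(\tau)/\mu\le3b(\tau)\mu$. Thus $|\frac d{ds}\arsinh(\lambda/\tau)|\le3b(\tau)$, and (2) follows from \eqref{eq:bsmall}.
\end{proof}

\subsection{The optimal size conditions}

A \emph{gauge} is a nondecreasing function $\theta:(0,1]\to(0,\infty)$ such that $\theta(r)/\sqrt r$ is nonincreasing.

Let $M_a\in\MR$, and let $D_a\to\cD$ as in Proposition~\ref{prop:free}. We say that a condition on sequences of potentials is \emph{sufficient} if every sequence satisfying it is subcritical. Theorem~\ref{thm:main} then applies to every such sequence. We say that the condition \emph{fails} if, for every $\lambda\in\bbR$, it is satisfied by scalar potentials $Z_a$ with
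\[
\|Z_a\|_{L^1}\to0\qquad\text{and}\qquad\lambda\in\sigma(D_a+Z_a)\ \text{ for all }a .
\]
By Lemma~\ref{lem:heat}, all the coefficients $\langle Z_a\psi_{a,j},\psi_{a,k}\rangle$ with $j,k\in J$ then tend to zero. So the expected limit is $\cD$. But for $\lambda\notin\sigma(\cD)$, no subsequence of the spectra converges to $\sigma(\cD)$.

\begin{thm}\label{thm:sharp}
Let $(M_a)$ be any such sequence.
\begin{enumerate}
\item Let $\theta$ be a gauge. Condition \eqref{eq:dini} is sufficient if $\int_0^1\theta(r)^2\,dr/r$ is finite, and fails otherwise.
\item Suppose that $|\sec|\le1$ and $\vol(M_a)\to0$. Let $\omega$ be a positive nonincreasing function. Condition \eqref{eq:weak} is sufficient if $\limsup_{t\to\infty}t^m\omega(t)$ is finite, and fails otherwise.
\end{enumerate}
\end{thm}

The counterexamples rest on the Birman--Schwinger principle. Let $\lambda\notin\sigma(D)$ be real, and let $V\ne0$ be a weight. Then $K_V(\lambda)$ is compact and self-adjoint, so it has an eigenvector $u$ with eigenvalue $\pm\|K_V(\lambda)\|$. The spinor $(D-\lambda)^{-1}Au$ shows that
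\begin{equation}\label{eq:BS}
\lambda\in\sigma\big(D\mp V/\|K_V(\lambda)\|\big).
\end{equation}

The next lemma is a curved version of the lower bounds for Riesz transforms on Cantor sets due to Mateu and Tolsa \cite{MT,Tolsa}. Widely separated cubes allow a short direct proof.

\begin{lem}\label{lem:cantor}
Fix a manifold $M$, a real $\lambda\notin\sigma(D)$, and a gauge $\theta$ with $\int_0^1\theta^2\,dr/r=\infty$. There are a constant $C$ and weights $V$ with $\Theta_1(V,r)\le C\theta(r)$ for all $r\le1$, for which $\|K_V(\lambda)\|$ is arbitrarily large.
\end{lem}

\begin{proof}
\emph{The kernel.} Choose normal coordinates at a point and trivialize $\Sigma M$ by a synchronous frame. Let $I_0$ be the coordinate cube of small side $\ell_0$ centered at $0$. The operator $(D-\lambda)^{-1}$ is classical pseudodifferential of order $-1$. Its kernel $G(x,y)$ with respect to $d\!\vol$ is therefore a term that is odd and homogeneous of degree $1-m$ in $x-y$, and smooth in $y$, plus $O(|x-y|^{3/2-m})$. On $I_0$ we have
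\begin{gather}
|\partial_xG(x,y)|\le C|x-y|^{-m},\qquad|G(x,y)+G(y,x)|\le C|x-y|^{3/2-m},\label{eq:K1}\\
\Big|G(x,y)+c_m\frac{\gamma(x-y)}{|x-y|^m}\Big|\le C\ell_0^{1/2}|x-y|^{1-m}.\label{eq:K2}
\end{gather}
Here $c_m>0$, $\gamma$ is the Euclidean Clifford multiplication, and $C$ does not depend on $\ell_0$.

\emph{The weight.} Fix a large integer $L$ and put $\kappa(r)=r^{m-1}\theta(r)$. Define $\ell_k$ by $\kappa(\ell_k)=L^{-mk}\kappa(\ell_0)$, and put $\theta_k=\theta(\ell_k)$. The properties of a gauge give
\[
L^{1+1/(2m-1)}\le\ell_k/\ell_{k+1}\le L^2 .
\]
In particular $\sum_k\theta_k^2=\infty$. We take $L$ so large that $\sqrt m\,\ell_{k+1}\le\ell_k/(4L)$.

Starting from $I_0$, divide each cube $I$ of generation $k$ into $L^m$ equal cubes. The children of $I$ are the cubes of side $\ell_{k+1}$ concentric with these. Write $z_I$ for the center of $I$. If $x$ and $y$ lie in different children $I'$ and $I''$ of $I$, then
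\begin{equation}\label{eq:sep}
|(x-y)-(z_{I'}-z_{I''})|\le\tfrac14|z_{I'}-z_{I''}| .
\end{equation}
Stop at a generation $k_*$. Let $\nu=V\,d\!\vol$ be the multiple of Lebesgue measure on the cubes of that generation which has total mass $\kappa(\ell_0)$. A cube of generation $k$ has mass $\kappa(\ell_k)=\theta_k\ell_k^{m-1}$.

Every set of diameter $r\le1$ has mass at most $C_L\kappa(r)$. Indeed, if $\ell_{k+1}\le r<\ell_k$, it meets at most $3^m$ cubes of generation $k$. The cases $r\ge\ell_0$ and $r<\ell_{k_*}$ follow because $\kappa(r)$ increases and $\kappa(r)/r^m$ decreases. As $M$ is fixed, we get $\Theta_1(V,r)\le C\theta(r)$ with $C$ independent of $k_*$.

\emph{The lower bound.} Fix a constant unit spinor $s$ and put $u(x)=\int G(x,y)s\,d\nu(y)$. For a cube $I$ of generation $k<k_*$, let $g_I$ be equal to $-\ell_k^{-1}\gamma(z_{I'}-z_I)s$ on each child $I'$ of $I$, and zero elsewhere. Then $|g_I|\le\sqrt m$ and $\int g_I\,d\nu=0$. Hence the $g_I$ are mutually orthogonal in $L^2(\nu)$. We claim that
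\begin{equation}\label{eq:coef}
\re\int\langle u,g_I\rangle\,d\nu\ge c\,\theta_k\,\nu(I).
\end{equation}

Consider first the contribution of $y\notin I$. We sort these points by the generation $j<k$ of the smallest cube that contains both $y$ and $I$. By \eqref{eq:sep} and the monotonicity of $\theta(r)/\sqrt r$, for $x\in I$,
\[
\int_{y\notin I}\frac{d\nu(y)}{|x-y|^m}\le C\log L\sum_{j<k}\frac{\theta_j}{\ell_j}\le C\,\frac{\log L}{\sqrt L}\,\frac{\theta_k}{\ell_k}.
\]
Since $g_I$ has mean zero, \eqref{eq:K1} bounds this contribution by $CL^{-1/2}(\log L)\,\theta_k\nu(I)$.

The contribution of $y\in I$ is the real part of
\[
\frac12\iint_{I\times I}\langle G(x,y)s,g_I(x)-g_I(y)\rangle+\frac12\iint_{I\times I}\langle(G(x,y)+G(y,x))s,g_I(x)\rangle .
\]
By \eqref{eq:K1} and the growth bound on $\nu$, the second term is at most $C_L\ell_0^{1/2}\theta_k\nu(I)$ in modulus. The first integrand vanishes if $x$ and $y$ lie in the same child. If they lie in different children $I'$ and $I''$, then for small $\ell_0$ its real part is at least
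\[
c\,\ell_k^{-1}|z_{I'}-z_{I''}|^{2-m}\ge c\,\ell_k^{1-m},
\]
by \eqref{eq:K2} and \eqref{eq:sep}. Such pairs have mass at least $\frac12\nu(I)^2$. So the real part of the first term is at least $c\,\theta_k\nu(I)$, with $c$ independent of $L$ and $\ell_0$. Choosing first $L$ large and then $\ell_0$ small proves \eqref{eq:coef}.

Bessel's inequality now gives $\int|u|^2d\nu\ge c\,\nu(I_0)\sum_{k<k_*}\theta_k^2$. Since $Au=K_V(\lambda)As$, we conclude that $\|K_V(\lambda)\|^2\ge c\sum_{k<k_*}\theta_k^2$. This tends to infinity with $k_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(1) Sufficiency is Proposition~\ref{prop:suff}(1). Suppose that the integral diverges, and fix $\lambda$ and $a$. If $\lambda\in\sigma(D_a)$, take $Z_a=0$. Otherwise Lemma~\ref{lem:cantor} and \eqref{eq:BS} give a scalar $Z_a$ with $\lambda\in\sigma(D_a+Z_a)$ and $\Theta_1(|Z_a|,r)\le\theta(r)/a$ for $r\le1$. The case $r=1$ shows that $\|Z_a\|_{L^1}\to0$.

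(2) If the upper limit is finite, then $\mm_a(\{|Z_a|>t\})\le Ct^{-m}$ for all $t>0$. Integrating the distribution function gives, for every ball $B$,
\[
\Big(\fint_B|Z_a|^{3/2}\Big)^{2/3}\le C\,\mm_a(B)^{-1/m}.
\]
Fix $\rho\le1$. Since $\sec\le1$ and $\vol(M_a)\to0$, we have $\inj(x)\le\rho$ at every point of $M_a$ for large $a$. Lemma~\ref{lem:volume} then gives $\Theta_{3/2}(|Z_a|,r)\le C\rho^{1/m}$ for $r\le\rho$. So Proposition~\ref{prop:suff}(2) applies.

Suppose that the upper limit is infinite. Fix $a$, and assume as before that $\lambda\notin\sigma(D_a)$. Every sufficiently small ball $B$ of radius $r$ supports a spinor $\psi\neq0$ with $\|(D_a-\lambda)\psi\|\le t\|\psi\|$, where $t=C(m)/r$. Since $K_{\one_B}(\lambda)(D_a-\lambda)\psi=\psi$, we have $\|K_{\one_B}(\lambda)\|\ge1/t$. By \eqref{eq:BS} there is a scalar potential $Z_a$ with $\lambda\in\sigma(D_a+Z_a)$ and
\begin{equation}\label{eq:bump}
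|Z_a|\le t\,\one_B,\qquad\mm_a(B)\le C'(m)\,t^{-m}/\vol(M_a).
\end{equation}
There are arbitrarily large $t$ for which the last quantity is at most $\omega(t)$. For these $t$, \eqref{eq:weak} holds, and $\|Z_a\|_{L^1}$ is as small as we wish.
\end{proof}

\begin{rem}
The potentials \eqref{eq:bump} can be chosen to tend to zero in $L^p$ for any given $p<m$. If $\vol(M_a)$ is bounded from below, they are bounded in $L^m$. For $p>m$, an $L^p$-bound gives $\Theta_1(|Z_a|,r)\le Cr^{1-m/p}$. So under bounded curvature, a uniform $L^p$-bound is sufficient exactly when $p>m$, or when $p=m$ and $\vol(M_a)\to0$.
\end{rem}

\subsection{The case of arbitrary weights}

Let again $M_a\in\MR$ and $D_a\to\cD$ as in Proposition~\ref{prop:free}. For weights $V_a$ put
\[
\beta(r)=\limsup_{a\to\infty}\ \sup_{x\in M_a}\big\|K_{V_a\one_{B_r(x)}}(i)\big\| .
\]
We say that $(V_a)$ \emph{does not concentrate} if
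\[
\lim_{r\to0}\ \limsup_{a\to\infty}\ \sup_{x\in M_a}\int_{B_r(x)}V_a\,d\mm_a=0 .
\]

\begin{thm}\label{thm:exact}
\begin{enumerate}
\item Suppose that $\beta(r)\to0$ as $r\to0$. Let $|Z_a|\le\Lambda V_a$ for some constant $\Lambda$. Then, along a subsequence, $(Z_a)$ has a weak limit $\cZ$, and $D_a+Z_a$ converges to a self-adjoint operator $H$. Two such sequences with the same weak limit give the same $H$. If $\cZ$ is an operator on $\cE$, then $H$ extends $\cD+\cZ$.
\item Suppose that $\beta(r)\not\to0$ and that $(V_a)$ does not concentrate. Then there are a real $\lambda\notin\sigma(\cD)$, a constant $\Lambda$ and, along a subsequence, scalar potentials with
\[
|Z_a|\le\Lambda V_a,\qquad\|Z_a\|_{L^1}\to0,\qquad\lambda\in\sigma(D_a+Z_a).
\]
\end{enumerate}
\end{thm}

\begin{proof}
(1) We may assume $\Lambda=1$. Given $\eps\le\frac12$, choose $r\le1$ with $\beta(r)<\eps$, and let $a$ be large. Put $A=V_a^{1/2}$ and $G=(D_a-i)^{-1}$. By Bishop--Gromov there are Lipschitz functions $\chi_j$, supported in balls of radius $r$, with $\sum\chi_j^2=1$ and $\sum|d\chi_j|^2\le Cr^{-2}$.

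Let $v=(D_a+Z_a-i)u$, so that $\|u\|\le\|v\|$. Applying $D_a-i$ to $\chi_ju$ shows that
\[
u=\varphi-\sum_j\chi_jG\chi_jZ_au,\qquad\varphi=\sum_j\chi_jG\big(\chi_jv+\gamma(d\chi_j)u\big).
\]
By the definition of $\beta$, \eqref{eq:imag} and the Cauchy--Schwarz inequality in $j$,
\begin{gather*}
\|A(u-\varphi)\|\le\eps\|Au\|,\qquad\|u-\varphi\|\le\sqrt\eps\,\|Au\|,\\
\|A\varphi\|\le\sqrt\eps\,(\|v\|+Cr^{-1}\|u\|),\qquad\|D_a\varphi\|\le C_r\|v\| .
\end{gather*}
In particular,
\begin{equation}\label{eq:local}
\|Au\|\le2\sqrt\eps\,(\|v\|+Cr^{-1}\|u\|).
\end{equation}
For $Z_a=0$ this implies \eqref{eq:IB}. So Lemma~\ref{lem:weak} provides the weak limit.

Put $R_a=(D_a+Z_a-i)^{-1}$. Using \eqref{eq:local} for one fixed $\eps$ gives $\|AR_a\|\le C$. Now take $\eps$ small and replace $\varphi$ by $\Pi_\mu\varphi$. By \eqref{eq:IB} and the bound on $D_a\varphi$, this changes $\varphi$ and $A\varphi$ arbitrarily little if $\mu$ is large. We arrive at the following statement, which holds in the same way for $R_a^*$.
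\begin{itemize}
\item[$(*)$] For every $\delta>0$ there is a regular $\mu$ such that, for large $a$ and $\|v\|\le1$, some $\varphi\in\ran\Pi_\mu$ satisfies $\|R_av-\varphi\|+\|A(R_av-\varphi)\|\le\delta$.
\end{itemize}
Hence $\|R_a-\Pi_\mu R_a\Pi_\mu\|\le2\delta$. The projections $\Pi_\mu$ converge to projections of finite rank. So along a subsequence $\|R_a-Q_a\cR Q_a^*\|\to0$, where $\cR$ is compact and satisfies \eqref{eq:cayley} with $\tau=1$.

Let $v\in\cH$ and $u_a=R_aQ_av$. Let $\psi\in\cE$, with the approximation $\psi_a$ from \eqref{eq:approx}. Then
\begin{equation}\label{eq:weakeq}
\langle v,\psi\rangle=\langle\cR v,(\cD+i)\psi\rangle+\lim_a\langle Z_au_a,\psi_a\rangle .
\end{equation}
If $\cR v=0$, then $\|u_a\|\to0$, and $\|Au_a\|\to0$ by \eqref{eq:local}. So \eqref{eq:weakeq} gives $v=0$. Thus $\cR=(H-i)^{-1}$ for a self-adjoint operator $H$.

By $(*)$ and \eqref{eq:finite}, the limit in \eqref{eq:weakeq} equals $\cZ(\varphi,\psi)+O(\delta)$ for some $\varphi\in\cE$ with $\|\varphi-\cR v\|=O(\delta)$. If $\cZ$ is an operator on $\cE$, the limit is therefore $\langle\cR v,\cZ\psi\rangle$. Then \eqref{eq:weakeq} says that $\psi=\cR^*(\cD+\cZ+i)\psi$. So $H$ extends $\cD+\cZ$.

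Finally, let $(Z_a')$ have the same weak limit, with resolvents $R_a'$. We have
\[
\langle(R_a-R_a')v',v\rangle=\langle(Z_a'-Z_a)R_a'v',R_a^*v\rangle .
\]
By $(*)$, this gives $\|R_a-R_a'\|\le C\delta+C\|\Pi_\mu(Z_a'-Z_a)\Pi_\mu\|$. The last norm tends to zero by \eqref{eq:finite}. Hence both sequences have the same limit.

(2) Choose $\lambda<\lambda'$ such that $[\lambda,\lambda']$ does not meet $\sigma(\cD)$. For large $a$ it does not meet $\sigma(D_a)$ either, and on $\sigma(D_a)$ we have
\[
\Big|\frac1{x-i}-\frac1{x-\lambda}\Big|\le C\Big(\frac1{x-\lambda'}-\frac1{x-\lambda}\Big).
\]
By \eqref{eq:factor}, every weight $W$ satisfies $\|K_W(i)\|\le C\big(\|K_W(\lambda)\|+\|K_W(\lambda')\|\big)$.

The function $\beta$ is nondecreasing and does not tend to zero, and $(V_a)$ does not concentrate. So along a subsequence there are balls $B_a$ such that $W_a=V_a\one_{B_a}$ satisfies $\|W_a\|_{L^1}\to0$ and $\|K_{W_a}(i)\|\ge c>0$. Along a further subsequence, one of the norms $\|K_{W_a}(\lambda)\|$ and $\|K_{W_a}(\lambda')\|$ is bounded from below. Now apply \eqref{eq:BS}.
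\end{proof}

\section{Discussion for collapse of codimension one}

We now specialize to the setting of \cite{Roos}. Let $m=n+1$. Let $(M_a,g_a)$ have $|\sec|\le1$, bounded diameter and $\vol(M_a)/\inj(M_a)$ bounded from below, and suppose that it collapses to an $n$-dimensional orbifold $(N,h)$. We use the following facts from \cite[Sections 2, 4 and 5]{Roos}, for vanishing potential and along a subsequence.

There are invariant metrics $\tilde g_a$ with $\|g_a-\tilde g_a\|_{C^1}\to0$, whose circle fibers have uniformly bounded second fundamental form. If the spin structures are nonprojectable, all eigenvalues of $D_a$ diverge. Otherwise they are projectable, and we may assume that they induce the same structure on $N$. Then there are isometries $Q_{0,a}$ from $L^2(S)$ onto the invariant spinors. Here $S$ is $\Sigma N$ for even $n$ and $\Sigma^+N\oplus\Sigma^-N$ for odd $n$, or the twisted pin analogue if $N$ is nonorientable. The Dirac operator $\tilde D_a$ of $\tilde g_a$ preserves the invariant spinors, and its eigenvalues on their complement diverge. The coefficients of $Q_{0,a}^{-1}\tilde D_aQ_{0,a}$ converge uniformly to those of
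\[
\cD=D^N+\tfrac i4\omega_n^{\mathbb C}\gamma(\mathcal F)\qquad\text{or}\qquad
\cD=\begin{pmatrix}D^N&\frac i4\gamma(\mathcal F)\\ \frac i4\gamma(\mathcal F)&-D^N\end{pmatrix},
\]
for even or odd $n$ respectively. The two-form $\mathcal F$ is the limit of the rescaled curvature forms of the circle bundles.

\begin{cor}\label{cor:codim}
Let $(Z_a)$ be subcritical. This holds, for instance, if it is bounded in weak $L^{n+1}$, or if it satisfies \eqref{eq:dini} with $\int_0^1\theta^2\,dr/r<\infty$.
\begin{enumerate}
\item In the nonprojectable case, all eigenvalues of $D_a+Z_a$ diverge.
\item In the projectable case, the fiber averages $Q_{0,a}^*Z_aQ_{0,a}$ subconverge weakly to an $\End(S)$-valued measure $\cZ$ on $N$, and $D_a+Z_a\to\cD\dotplus\cZ$ along this subsequence.
\item If $(Z_a)$ is bounded in $L^{n+1}$, then $\cZ\in L^{n+1}$, and $\cD\dotplus\cZ$ is the ordinary sum $\cD+\cZ$ with domain $W^{1,2}(S)$.
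\end{enumerate}
\end{cor}

\begin{proof}
Part (1) is Theorem~\ref{thm:main} with $\cH=0$.

For (2), identify the spinors of $g_a$ and $\tilde g_a$ unitarily, as in \cite{BG}. The $C^1$-closeness of the metrics and the Schr\"odinger--Lichnerowicz formula give
\[
\|(D_a-\tilde D_a)\varphi\|\le o(1)\,(\|D_a\varphi\|+\|\varphi\|).
\]
Hence $D_a\to\cD$ with $Q_a=Q_{0,a}$, and $Q_{0,a}\psi$ approximates $\psi$ for every $\psi\in W^{1,2}(S)$.

The mean $y(t)$ of a solution of \eqref{eq:cubic} satisfies $y'\ge y^3-Cy$. So a subcritical sequence is bounded in $L^1$. The bound on the second fundamental forms makes the lengths of the regular fibers of $M_a$ uniformly comparable. Therefore the fiber averages are bounded in $L^1(N)$ and subconverge as measures. The eigenspinors of $\cD$ are continuous by elliptic regularity. So on $\cE$ the limit measure represents the weak limit of Lemma~\ref{lem:weak}, and Theorem~\ref{thm:main} applies.

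In case (3), the fiber averages are bounded in $L^{n+1}(N)$ by Jensen's inequality. By the Sobolev embedding in dimension $n$, their limit is $\cD$-bounded with relative bound zero. So $\cD+\cZ$ is self-adjoint on $W^{1,2}(S)$ and essentially self-adjoint on $\cE$. It therefore coincides with $\cD\dotplus\cZ$.
\end{proof}

Thus the convergence statements of \cite[Theorems 5.1 and 5.2]{Roos} hold with $L^{n+1}$ in place of $L^\infty$ and $W^{1,\infty}$, and no smaller exponent works. By Theorem~\ref{thm:main}(2), the lower bounds for the divergent eigenvalues given there persist up to a factor $1+o(1)$. The proof in \cite{Roos} shows that $Z_a$ is uniformly close to its fiber average. This is false in general for our potentials, which may oscillate and concentrate at all scales.

\begin{ex}
Let $N$ be a flat torus of dimension $n\ge2$, and let $M_a$ be the product of $N$ with a circle of length $1/a$, with a projectable spin structure. For $0<s\le1$, the function $\theta(r)=(\log(e^3/r))^{-s}$ is a gauge. Let $\nu$ be a measure on $N$ with $\nu(B_r)\le r^{n-1}\theta(r)$ for all balls of radius $r\le1$. It may be carried by a set of Hausdorff dimension $n-1$. Let $Z_a$ be the pullbacks of mollifications of $\nu$ at any scales tending to zero. They satisfy \eqref{eq:dini} up to a constant. So $D_a+Z_a\to\cD\dotplus\nu$ if $s>\frac12$. For $s\le\frac12$ the same size bound fails, by Theorem~\ref{thm:sharp}.
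\end{ex}

The size conditions of Theorem~\ref{thm:sharp} are optimal, but we do not claim that an individual admissible weight must be subcritical. The exact criterion $\beta(r)\to0$ of Theorem~\ref{thm:exact} is analytic, and we have proved its necessity only for weights that do not concentrate. We have not translated it into a purely metric condition. In Euclidean space the corresponding problem is the $L^2(\nu)$-boundedness of the Riesz transform. D\k{a}browski and Tolsa \cite{DT} characterized this in terms of both the size and the flatness of $\nu$. We leave open whether their characterization has an analogue on collapsing manifolds.

\end{document}
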